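\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Isom}{\mathrm{Isom}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\title[]{An elementary proof of the hyperbolic counterpart to Rokhlin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chu and Kolpakov that, for every $n \geq 2$, the number of orientable arithmetic hyperbolic $n$-manifolds that bound geometrically grows super-exponentially with volume, at the same rate as the number of all arithmetic hyperbolic $n$-manifolds. One construction serves all dimensions, in both the compact and the cusped case. It rests on congruences modulo $2$, $4$ and $8$, and needs no subgroup separability, virtual retractions or embedding theorems. For surfaces it also improves the exponents in the lower bounds.
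\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rokhlin proved that all closed orientable $3$-manifolds are boundaries of compact orientable $4$-manifolds. The situation changes if both manifolds are required to be hyperbolic, and the boundary to be totally geodesic.

Our hyperbolic manifolds are connected, complete and of finite volume. They are also orientable, except where we say that they are not. Such an $n$-manifold \emph{bounds geometrically} if it is isometric to the whole boundary of a hyperbolic $(n+1)$-manifold with totally geodesic boundary.

Long and Reid found that the $\eta$-invariant prevents many closed hyperbolic $3$-manifolds from bounding geometrically \cite{LR1}, and then produced infinitely many geometric boundaries in each dimension \cite{LR2}. The number of all arithmetic hyperbolic $n$-manifolds grows super-exponentially with volume, by the work of Belolipetsky, Gelander, Lubotzky and Shalev \cite{BGLS}. Kolpakov and Riolo obtained super-exponentially many cusped geometric boundaries in dimension $3$ \cite{KR}, and Chu and Kolpakov did so in every dimension, both for compact and for cusped arithmetic manifolds \cite{CK}. Later, Kolpakov, Riolo and Slavich counted non-arithmetic geometric boundaries \cite{KRiS}.

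In this paper we reprove the counting results of \cite{CK}. Manifolds are always counted up to isometry, and $f(x) \asymp x^x$ means that $x^{ax} \leq f(x) \leq x^{bx}$ for some $a, b > 0$ and all large $x$. The first statement concerns non-orientable manifolds.

\begin{prop}\label{prop:nonor}
For $n \geq 2$, denote by $\kappa_n(x)$, respectively $\nu_n(x)$, the number of compact, respectively cusped, non-orientable arithmetic hyperbolic $n$-manifolds with volume at most $x$. Then $\kappa_n(x) \asymp x^x$ and $\nu_n(x) \asymp x^x$.
\end{prop}

The orientation covers of the manifolds that we construct for Proposition~\ref{prop:nonor} bound geometrically, and this gives the two main theorems.

\begin{teo}\label{thm:compact}
For $n \geq 2$, denote by $\beta_n(x)$ the number of geometrically bounding compact orientable arithmetic hyperbolic $n$-manifolds with volume at most $x$. Then $\beta_n(x) \asymp x^x$. The same holds if the $(n+1)$-manifolds that they bound are required to be compact.
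\end{teo}

\begin{teo}\label{thm:cusped}
For $n \geq 2$, denote by $\gamma_n(x)$ the number of geometrically bounding cusped orientable arithmetic hyperbolic $n$-manifolds with volume at most $x$. Then $\gamma_n(x) \asymp x^x$.
\end{teo}

The proof in \cite{CK} requires a non-orientable manifold whose group retracts onto a virtually free group, with an orientation-reversing element in the kernel. Such groups are found by means of Coxeter polytopes in low dimensions. They are carried to higher dimensions by induction, using the virtual retractions of Bergeron, Haglund and Wise \cite{BHW}, which come from the theory of special cube complexes. Each of the resulting covers is then placed inside an $(n+1)$-manifold by the embedding theorem of Kolpakov, Reid and Slavich \cite{KRS}, which again depends on \cite{BHW}. The argument of \cite{KRiS} relies on both of these results as well.

We use neither of them, thanks to three observations.
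\begin{enumerate}
\item In a suitable congruence subgroup of level $2$, one explicit coset modulo $4$ is free of torsion. This gives a one-sided totally geodesic hypersurface in an orientable $(n+1)$-manifold, for all $n$ at once.
\item Colouring mirrors by their roots modulo $2$ defines a map onto a virtually free group directly on the $(n+1)$-dimensional lattice. The covers of the hypersurface are thus embedded from the outset.
\item A cover of odd degree of a non-orientable manifold is non-orientable. Hence nothing has to be known about the kernel of that map.
\end{enumerate}
Apart from standard hyperbolic geometry, our lower bounds use only the Borel--Harish-Chandra theorem, Minkowski's lemma and the Kurosh subgroup theorem. The upper bounds hold for all arithmetic manifolds, bounding or not, and we take them from \cite{BGLS}, as is done in \cite{CK}.

The ideas that we borrow are as follows. Cutting along a one-sided hypersurface, and obtaining a torsion-free group as the preimage of a cyclic group, go back to \cite{LR2}. The plan of combining this with the subgroup growth of free groups is that of \cite{CK}. In the cusped case, our product $s_1s_2s_3$ of three reflections also appears in \cite[\S 3.2]{CK}, where it is reduced modulo $3$ and $4$ for $4 \leq n \leq 8$. Millson \cite{Millson} used congruence subgroups to embed hypersurfaces, and Lubotzky \cite{Lub} used hypersurfaces to find free quotients. The right-angled geometry of level $2$ subgroups is well known in low dimensions \cite{ERT}. Reading a word in a right-angled Coxeter group off the hyperplanes crossed by a path is a standard device, which also lies behind \cite{BHW}.

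In dimension $2$ the construction gives explicit exponents.

\begin{teo}\label{thm:surfaces}
Denote by $\alpha(g)$ the number of geometrically bounding closed orientable arithmetic surfaces of genus at most $g$. There are $c, d > 0$ such that $(cg)^{g/4} \leq \alpha(g) \leq (dg)^{2g}$ for all large $g$.
\end{teo}

\begin{rem}\label{rem:surfaces}
For cusped surfaces of area at most $x$, the corresponding number lies between $(cx)^{x/(4\pi)}$ and $(dx)^{x/(2\pi)}$ for all large $x$. The lower bounds in \cite{CK} have exponents $g/8$ and $x/(32\pi)$.
\end{rem}

\section{Constructing geodesic boundaries by reduction modulo 4}\label{sec:reduction}

\subsection{Lattices of level 2 and their mirrors}
Fix $n \geq 2$. Put $t = 1$ in the cusped case and $t = \omega = \frac{1+\sqrt{5}}{2}$ in the compact case, and let $\OO = \Z[t]$. In both cases $t$ is a unit of $\OO$, and $t^2(2-t) = 1$. For $m \geq 2$ consider the form
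\begin{equation*}
q_m = -t x_0^2 + x_1^2 + \dots + x_m^2,
\end{equation*}
with bilinear form $\langle \cdot, \cdot \rangle$, standard basis $v_0, \dots, v_m$, and hyperboloid $\HH^m = \{q_m = -1,\ x_0 > 0\}$. If $t = \omega$, the Galois conjugate of $q_m$ is positive definite. By the Borel--Harish-Chandra theorem and the compactness criterion \cite{BHC, Morris}, the group $O^+(q_m, \OO)$ of matrices over $\OO$ that preserve $q_m$ and $\HH^m$ is an arithmetic lattice in $\Isom(\HH^m)$. It is cocompact for $t = \omega$, and not cocompact for $t = 1$. The same is true of its finite-index subgroup
\begin{equation*}
\Gamma_m = \{ g \in O^+(q_m, \OO) : g \equiv I \bmod 2 \}.
\end{equation*}

We identify $\HH^n$ with the hyperplane $x_{n+1} = 0$ of $\HH^{n+1}$, and $\Gamma_n$ with the subgroup of $\Gamma_{n+1}$ that fixes $v_{n+1}$. If $r$ is the reflection in $\HH^n$, then the stabiliser of $\HH^n$ in $\Gamma_{n+1}$ is $\Gamma_n \times \langle r \rangle$.

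A \emph{root} is a vector $e \in \OO^{n+2}$ with $\langle e, e \rangle = 1$, and its \emph{mirror} is the hyperplane $\Pi_e = e^\perp \cap \HH^{n+1}$. The reflection $x \mapsto x - 2\langle x, e \rangle e$ belongs to the discrete group $\Gamma_{n+1}$, so the family of all mirrors is locally finite. Note that $\HH^n$ is the mirror of $v_{n+1}$.

\begin{lemma}[Mirror Lemma]\label{lem:mirror}
If two distinct mirrors $\Pi_e$ and $\Pi_{e'}$ intersect, then $\langle e, e' \rangle = 0$.
\end{lemma}

\begin{proof}
As the mirrors are distinct and intersect, $a = \langle e, e' \rangle \in \OO$ satisfies $|a| < 1$. This settles the case $t = 1$. If $t = \omega$, the Cauchy--Schwarz inequality for the conjugate form shows that the Galois conjugate $\bar{a}$ satisfies $|\bar{a}| \leq 1$. So the rational integer $a\bar{a}$ is zero.
\end{proof}

\subsection{A torsion-free subgroup}
Consider the roots
\begin{equation*}
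u_1 = v_1, \qquad u_2 = v_2, \qquad u_3 = t(v_0 + v_1 + v_2).
\end{equation*}
They satisfy $\langle u_1, u_2 \rangle = 0$ and $\langle u_1, u_3 \rangle = \langle u_2, u_3 \rangle = t$. Let $s_1, s_2, s_3 \in \Gamma_n$ be their reflections, and put
\begin{equation*}
\delta = s_1 s_2 s_3 r.
\end{equation*}
This element has determinant $1$, preserves $\HH^n$, and exchanges its two sides.

\begin{lemma}[Coset Lemma]\label{lem:coset}
The set $G_0 = \{ g \in \Gamma_{n+1} : g \equiv I \text{ or } g \equiv \delta \bmod 4 \}$ is a torsion-free, orientation-preserving subgroup of finite index in $\Gamma_{n+1}$.
\end{lemma}

\begin{proof}
Every $g \in \Gamma_{n+1}$ satisfies $g^2 \equiv I \bmod 4$, so $G_0$ is a subgroup of finite index. Its elements have determinant $\pm 1$, congruent to $1$ modulo $4$, and hence they preserve the orientation.

Minkowski's lemma \cite[Theorem IX.7]{Newman} says that an integer matrix of finite order which is congruent to $I$ modulo $4$ equals $I$. It applies to matrices over $\OO$, since $\OO$ is a free $\Z$-module. Thus a non-trivial element of finite order in $G_0$ has the form $g = \delta + 4B$ and satisfies $g^2 = I$. As $\delta \equiv I \bmod 2$, we get
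\begin{equation*}
I = g^2 = \delta^2 + 4(\delta B + B \delta) + 16 B^2 \equiv \delta^2 \mod 8,
\end{equation*}
that is, $\delta \equiv \delta^{-1} \bmod 8$. However, $s_3 v_1 = v_1 - 2t u_3$, while $s_1$, $s_2$ and $r$ do not change the coordinate $x_0$. So this coordinate equals $-2t^2$ for $\delta v_1 = s_1 s_2 s_3 v_1$, and $2t^2$ for $\delta^{-1} v_1 = -r s_3 v_1$. These numbers differ modulo $8$, because $t$ is a unit.
\end{proof}

\subsection{Cutting along a one-sided hypersurface}
The next lemma produces all our geometric boundaries.

\begin{lemma}[Cutting Lemma]\label{lem:cutting}
Let $\Lambda \leq G_0$ have finite index, let $S$ be the stabiliser of $\HH^n$ in $\Lambda$, and suppose that $S^+ = S \cap \Gamma_n$ is different from $S$. Then $X = \HH^n / S$ is a non-orientable arithmetic manifold, and its orientation cover $M = \HH^n / S^+$ is the totally geodesic boundary of a hyperbolic manifold $W$ with the same volume as $\HH^{n+1}/\Lambda$. The manifolds $X$, $M$, $W$ are compact if $t = \omega$, and cusped if $t = 1$.
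\end{lemma}

\begin{proof}
The group $S$ is torsion-free and has finite index in $\Gamma_n \times \langle r \rangle$. It therefore acts on $\HH^n$ faithfully and freely, as a finite-index subgroup of $\Gamma_n$. Its elements have determinant $1$, so those that preserve the orientation of $\HH^n$ are exactly those that preserve its two sides, namely the elements of $S^+$.

For $g \in \Lambda$ we have $\langle g v_{n+1}, v_{n+1} \rangle \equiv 1 \bmod 2$. By Lemma~\ref{lem:mirror}, the translates of $\HH^n$ form a locally finite family of pairwise disjoint hyperplanes. Hence $X$ is a properly embedded totally geodesic hypersurface in the orientable manifold $N = \HH^{n+1}/\Lambda$. It is one-sided, since $S \neq S^+$, and so it does not separate $N$. Cutting $N$ along $X$ gives a connected orientable manifold $W$, whose boundary is the double cover of $X$ formed by its unit normal vectors. This cover is $\HH^n/S^+$. The last assertion follows from the corresponding property of $\Gamma_n$ and $\Gamma_{n+1}$.
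\end{proof}

\section{Constructing geodesic boundaries by colouring mirrors}\label{sec:colouring}

\subsection{A virtually free quotient}
Let
\begin{equation*}
\Delta = \langle a_1, a_2, a_3 \mid a_1^2,\ a_2^2,\ a_3^2,\ (a_1a_2)^2 \rangle \cong \Z_2^2 * \Z_2.
\end{equation*}

\begin{lemma}[Colouring Lemma]\label{lem:colouring}
There is a homomorphism $\phi: \Gamma_{n+1} \to \Delta$ such that $\phi(\Gamma_n) = \Delta$, $\phi(r) = 1$, and $\phi(s_i)$ is conjugate to $a_i$ for $i = 1, 2, 3$.
\end{lemma}

\begin{proof}
Call $\Pi_e$ a \emph{wall of colour $i$} if $e \equiv u_i \bmod 2$. The vectors $u_1, u_2, u_3, v_{n+1}$ are distinct modulo $2$, so each wall has one colour, and $\HH^n$ is not a wall. The group $\Gamma_{n+1}$ permutes the walls and preserves their colours. Unless $\{i, j\} = \{1, 2\}$, the product $\langle u_i, u_j \rangle$ is $1$ or $t$, and is thus non-zero modulo $2$. By Lemma~\ref{lem:mirror}, two distinct walls can intersect only if their colours are $1$ and $2$. In particular, no point lies on three walls.

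Let $x, y \in \HH^{n+1}$ lie on no wall. Join them by a generic path, that is, one that crosses the walls transversally and one at a time. If it meets the colours $i_1, \dots, i_l$ in this order, put $w(x, y) = a_{i_1} \cdots a_{i_l} \in \Delta$. This element does not depend on the path. Indeed, two such paths are related by a homotopy in general position, during which the word changes in only two ways. Either two consecutive crossings of one wall appear or disappear, which inserts or deletes some $a_i a_i$, or the path sweeps across the intersection of two walls, which exchanges $a_1a_2$ and $a_2a_1$.

Choose $o \in \HH^n$ on no wall, and define $\phi(g) = w(o, go)$. Then
\begin{equation*}
\phi(gh) = w(o, go)\, w(go, gho) = \phi(g)\, \phi(h),
\end{equation*}
and $\phi(r) = 1$ because $r$ fixes $o$.

By Lemma~\ref{lem:mirror}, any wall that meets $\HH^n$ is orthogonal to it, and so its reflection lies in $\Gamma_n$. Take a generic path inside $\HH^n$ that starts at $o$ and crosses each of $\Pi_{u_1}$, $\Pi_{u_2}$, $\Pi_{u_3}$. Let $b_1 b_2 \cdots b_l$ be its word, and let $\rho_j \in \Gamma_n$ be the reflection in the $j$-th wall crossed. We can go from $o$ to $\rho_j o$ by following the path up to that wall, and then following the mirror image of this portion backwards. Hence
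\begin{equation*}
\phi(\rho_j) = b_1 \cdots b_{j-1}\, b_j\, b_{j-1} \cdots b_1.
\end{equation*}
By induction on $j$, every $b_j$ lies in $\phi(\Gamma_n)$, and thus $\phi(\Gamma_n) = \Delta$. Each $s_i$ is one of the $\rho_j$, with $b_j = a_i$, so the same formula shows that $\phi(s_i)$ is conjugate to $a_i$.
\end{proof}

\subsection{Covers of odd degree}\label{sec:odd}
Let $\lambda: \Delta \to \Z_2^2$ send $a_1, a_2, a_3$ to the three non-zero vectors. It is injective on both free factors of $\Delta$, so $F = \ker \lambda$ is free by the Kurosh subgroup theorem. The rank of $F$ is $2$, since its Euler characteristic is $4\left(\frac14 + \frac12 - 1\right) = -1$. Put
\begin{equation*}
G = G_0 \cap \phi^{-1}(F), \qquad H = G \cap (\Gamma_n \times \langle r \rangle), \qquad H^+ = G \cap \Gamma_n.
\end{equation*}
By Lemma~\ref{lem:colouring} we have $\lambda(\phi(\delta)) = \lambda(a_1) + \lambda(a_2) + \lambda(a_3) = 0$. Thus $\delta \in H \setminus H^+$, and $H^+$ has index $2$ in $H$. As $H$ has finite index in $\Gamma_n \times \langle r \rangle$, the same lemma shows that $E = \phi(H)$ has finite index in $F$. So $E$ is a free group of rank at least $2$.

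Let $K \leq E$ be any subgroup of \emph{odd} index $k$, and put
\begin{equation*}
G_K = G \cap \phi^{-1}(K), \qquad H_K = H \cap G_K, \qquad H_K^+ = H^+ \cap G_K.
\end{equation*}
Then $G_K$ has index $k \, [\phi(G) : E]$ in $G$, and the stabiliser of $\HH^n$ in $G_K$ is $H_K$, which has index $k$ in $H$. A subgroup of odd index cannot lie in a subgroup of index $2$, so $H_K \neq H_K^+$. Lemma~\ref{lem:cutting} now applies to $G_K$, and shows that
\begin{equation*}
M_K = \HH^n / H_K^+ \quad \text{bounds geometrically.}
\end{equation*}
Moreover, $M_K$ is the orientation cover of $X_K = \HH^n/H_K$, and its volume is $kV$, where $V$ is the volume of $\HH^n/H^+$. The manifold that $M_K$ bounds also has volume proportional to $k$.

There are at least $k!$ choices of $K$. To see this, take a free basis $y_1, y_2, \dots$ of $E$ and any permutation $\sigma$ of $\Z/k\Z$. Let $y_1$ act on $\Z/k\Z$ by $i \mapsto i+1$, let $y_2$ act by $\sigma$, and let the other generators act trivially. The stabiliser $K$ of $0$ has index $k$. It determines $\sigma$, because $\sigma(i) = j$ if and only if $y_1^{-j} y_2 y_1^{i} \in K$.

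Finally, at most $2k$ choices of $K$ give the same group $H_K^+$. Indeed, $K = \phi(H_K)$, and $H_K$ is the union of $H_K^+$ with one of its $2k$ cosets in $H$.

\section{Counting geodesic boundaries up to isometry}\label{sec:counting}

\subsection{Isometric covers}
Different subgroups may define isometric manifolds. In \cite[\S 5.2]{BGLS} this is controlled by means of the congruence topology. For our purposes the following direct estimate is enough.

\begin{lemma}[Conjugacy Lemma]\label{lem:conjugacy}
Let $H < \Isom(\HH^n)$, $n \geq 2$, be a torsion-free lattice. There is $C > 0$ such that any subgroup $L \leq H$ of finite index $k$ is conjugate in $\Isom(\HH^n)$ to at most $C^k$ subgroups of $H$.
\end{lemma}

\begin{proof}
The attracting fixed points of loxodromic elements of $H$ are dense in $\partial \HH^n$. So we can choose loxodromic $g_0, \dots, g_n \in H$ whose attracting fixed points are represented by linearly independent isotropic vectors. An isometry that fixes these $n+1 \geq 3$ points multiplies the vectors by positive scalars $\mu_i$, with $\mu_i \mu_j = 1$ for $i \neq j$. It is therefore trivial.

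Fix a point $p$ on the axis of $g_0$. Choose $R$ so that $d(p, g_i p) \leq R$ for all $i$, and so that every closed geodesic of $\HH^n/H$ passes within distance $R$ of the image of $p$. This is possible because a cusp contains no closed geodesic.

Given $L$, choose $h_i = g_i^{m_i} \in L$ with $1 \leq m_i \leq k$, so that $d(p, h_i p) \leq kR$. Only the identity commutes with all the $h_i$. Hence an isometry $f$ is determined by the elements $f h_0 f^{-1}, \dots, f h_n f^{-1}$.

Suppose that $f L f^{-1} \leq H$. The point $fp$ lies on the axis of $f h_0 f^{-1} \in H$, which projects to a closed geodesic of length at most $kR$. After multiplying $f$ on the left by an element of $H$, we may thus assume that $d(p, fp) \leq 2kR$. Then each $f h_i f^{-1}$ is an element of $H$ that moves $p$ by at most $5kR$. Small balls around the points of the orbit $Hp$ are disjoint, and the volume of a ball grows at most exponentially with its radius. So $H$ has at most $C_1^k$ such elements, with $C_1$ independent of $k$ and $L$.

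It follows that the groups $f L f^{-1} \leq H$ form at most $C_1^{(n+1)k}$ conjugacy classes in $H$. They have the same covolume as $L$, and hence index $k$, so each class has at most $k$ members.
\end{proof}

\subsection{Growth with respect to volume}
We can now count the manifolds of Section~\ref{sec:odd}.

\begin{proof}[Proof of Proposition~\ref{prop:nonor} and Theorems~\ref{thm:compact}, \ref{thm:cusped}]
Let $k$ be odd. We have found at least $k!/(2k)$ distinct subgroups $H_K^+$ of index $2k$ in $H$. By Lemma~\ref{lem:conjugacy}, the manifolds $M_K$ fall into at least
\begin{equation*}
\frac{k!}{2k\, C^{2k}} \geq \left( \frac{k}{6C^2} \right)^k
\end{equation*}
isometry classes. Take for $k$ the largest odd integer with $kV \leq x$. Then, for some $c > 0$ and all large $x$, we obtain at least
\begin{equation}\label{eq:lower}
(cx)^{x/V}
\end{equation}
non-isometric arithmetic manifolds of volume at most $x$ that bound geometrically. For $t = \omega$ they are compact and bound compact manifolds, while for $t = 1$ they are cusped. The corresponding non-orientable manifolds $X_K$ are pairwise non-isometric too, since their orientation covers are. This proves all the lower bounds.

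By \cite[Theorem 1.1]{BGLS}, there is $b = b(n)$ such that, for large $x$, the group $\Isom^+(\HH^n)$ has at most $x^{bx}$ conjugacy classes of arithmetic lattices of covolume at most $x$. This gives the upper bounds in both theorems. A non-orientable manifold of volume at most $x$ is the quotient of an orientable one, of volume at most $2x$, by an isometric involution. The latter manifold has $O(x)$ isometries, as the volumes of hyperbolic $n$-orbifolds are bounded away from zero by the Kazhdan--Margulis theorem \cite{KM}. The upper bounds in Proposition~\ref{prop:nonor} follow.
\end{proof}

\subsection{The case of surfaces}
For $n = 2$ it only remains to estimate the constant $V$ in \eqref{eq:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:surfaces} and Remark~\ref{rem:surfaces}]
If $t = 1$, the roots $-v_1$, $-v_2$, $u_3$ are the outer normals of a triangle $P \subset \HH^2$ with angles $\pi/2$, $0$, $0$. If $t = \omega$, consider the roots
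\begin{equation*}
-v_1, \quad -v_2, \quad v_0 + \omega v_1, \quad u_3, \quad v_0 + \omega v_2.
\end{equation*}
Cyclically consecutive ones are orthogonal, and all other pairs have product $-\omega$. They are thus the outer normals of a right-angled pentagon $P \subset \HH^2$. In both cases $P$ has area $\pi/2$, and its reflection group $\mathrm{Ref}(P)$ lies in $\Gamma_2$.

The images of $\Gamma_2$ under reduction modulo $4$ and under $\lambda \circ \phi$ are abelian, as all their elements have order at most $2$. So $H^+$ contains the commutator subgroup of $\mathrm{Ref}(P)$, whose index in $\mathrm{Ref}(P)$ is $2^3$ for the triangle and $2^5$ for the pentagon. Hence $V \leq 4\pi$ in the cusped case, and $V \leq 16\pi$ in the compact case. The lower bounds follow from \eqref{eq:lower}, with $x = 4\pi(g-1)$ for closed surfaces.

For the upper bounds we use \cite[Theorems 1.6 and 1.7]{BGLS}. For large $x$ there are at most $x^{c_1 \log x}$ conjugacy classes of maximal arithmetic lattices of covolume at most $x$ in $\Isom(\HH^2)$. Also, a Fuchsian lattice $\Lambda$ has at most $(c_2 m)^{|\chi(\Lambda)| m}$ subgroups of index at most $m$. Here $c_1$ and $c_2$ are absolute constants. The group of an orientable arithmetic surface of area at most $x$ lies in the orientation-preserving part $\Lambda$ of one of these maximal lattices. Its index there is at most $x/(2\pi |\chi(\Lambda)|)$, and $|\chi(\Lambda)| \geq 1/42$. So there are at most $(dx)^{x/(2\pi)}$ such surfaces, for some $d > 0$. Setting $x = 4\pi(g-1)$ and enlarging $d$ gives $\alpha(g) \leq (dg)^{2g}$.
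\end{proof}

\end{document}
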